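\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\sI}{\mathcal{I}}
\newcommand{\sJ}{\mathcal{J}}
\newcommand{\sK}{\mathcal{K}}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\sN}{\mathcal{N}}
\newcommand{\sP}{\mathcal{P}}
\newcommand{\sS}{\mathcal{S}}
\newcommand{\sT}{\mathcal{T}}
\newcommand{\sX}{\mathcal{X}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\Hs}{\mathbf{H}^{-\mathbf{s}}}
\newcommand{\ev}{\mathsf{D}}
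\newcommand{\tp}{\mathsf{T}}
\newcommand{\il}{\langle}
\newcommand{\ir}{\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Law}{Law}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{condition}{Condition}[section]
\allowdisplaybreaks

\begin{document}
\title[Sharp LDP for Mean Field Systems with Vanishing Noise]{Sharp Conditions for Large Deviations of Mean Field Systems and Their Stochastic Currents under Vanishing State Dependent Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider $N$ diffusions with Lipschitz mean field coefficients, driven by independent noises that vanish as $N\to\infty$. Budhiraja and Conroy (2022) proved a large deviation principle (LDP) for the path empirical measure and the stochastic current when the diffusion coefficient $\sigma$ is bounded and does not depend on the state of the particle, and they posed the relaxation of both restrictions as open problems. We prove the LDP for state dependent $\sigma$ growing at most like $|x|^\alpha$, $\alpha<1/2$, under a condition on the way $\sigma$ degenerates. The condition holds for uniformly elliptic, kinetic and state independent noise, and its exponents are optimal. It cannot be dropped: for $\sigma(x)=\sin x$ there may be no LDP with any rate function. The current is controlled in Sobolev norms of spatial order $-s_2$ for every $s_2>d/2$. This gains a full derivative and is optimal for $d\ge2$. The ranges of the growth exponent and of the Wasserstein exponent are optimal as well.
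\end{abstract}

\maketitle

\section{Introduction}

Let $N$ particles in $\R^d$ evolve on the time interval $[0,T]$ according to
\begin{equation}\label{eq:model}
 dX_j^N(t)=b\big(X_j^N(t),V^N(t)\big)\,dt+\eps_N\,\sigma\big(X_j^N(t),V^N(t)\big)\,dW_j(t),\qquad V^N(t)=\frac1N\sum_{j=1}^N\delta_{X_j^N(t)},
\end{equation}
where the $W_j$ are independent $m$-dimensional Brownian motions and $\eps_N\to0$. For Lipschitz coefficients, $V^N$ converges to a solution of the Vlasov equation $\partial_tV+\nabla\cdot(b(\cdot,V)V)=0$. Deviations from this limit are recorded by the path empirical measure and the Stratonovich stochastic current,
\begin{equation}\label{eq:objects}
 \mu^N=\frac1N\sum_{j=1}^N\delta_{X_j^N},\qquad J^N(\varphi)=\frac1N\sum_{j=1}^N\int_0^T\varphi\big(t,X_j^N(t)\big)\circ dX_j^N(t).
\end{equation}
We ask when this pair satisfies a large deviation principle (LDP) with speed $a_N\doteq N/\eps_N^2$.

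For $\sigma=\mathrm{Id}$, Orrieri \cite{Orr} proved an LDP for $(V^N,J^N)$, using the weak topology of a negative Sobolev space for the current. Budhiraja and Conroy \cite[Theorem 2.3]{BudCon} treated $(\mu^N,J^N)$ in the Wasserstein-1 topology and the norm topology of $H^{-s_1}_tH^{-s_2}_x$, where $\frac12<s_1<1$ and $s_2>\frac d2+1$. Their upper bound holds for bounded Lipschitz $\sigma$. Their lower bound requires in addition that $\sigma(x,\nu)$ not depend on $x$, and that the initial data converge in a sense which forces the limit law to be purely atomic. Relaxing the boundedness and the state independence of $\sigma$ are stated as open problems in \cite[Remarks 2.1 and 2.2]{BudCon}. We know of no later progress on either. The recent paper of Pesce \cite{Pes} obtains an LDP for $V^N$ by viscosity methods, for additive noise on the torus.

We address both problems, keeping the rate function of \cite{BudCon}.
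\begin{enumerate}[(1)]
\item The upper bound holds for all Lipschitz $\sigma$ that grow at most like $|x|^\alpha$ in the state, with $\alpha<1/2$. It holds in the Wasserstein-$p$ topology for $1\le p<2(1-\alpha)$. Neither range can be enlarged.
\item The lower bound holds, with no further assumption on the initial data, if $\sigma$ does not degenerate too abruptly (Condition \ref{cond:type}). This covers uniformly elliptic, kinetic and state independent noise, as well as many coefficients whose rank varies.
\item For general Lipschitz $\sigma$ the lower bound is false, and the exponents in Condition \ref{cond:type} are optimal. For a smooth bounded $\sigma(x)$ in dimension one, the LDP holds for all drifts and initial data if and only if $\sigma$ has no simple zero.
\item Both bounds hold for all $s_1>\frac12$ and $s_2>\frac d2$. When $d\ge2$ this is the largest possible range.
\end{enumerate}

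As in \cite{BudCon}, the starting point is the variational representation of Bou\'e and Dupuis \cite{BouDup}. The lower bound in \cite{BudCon} rests on uniqueness for a controlled McKean--Vlasov equation, and this uniqueness can fail when $\sigma$ depends on the state. A small group of strongly controlled particles may amplify a perturbation of the mean field, and an infinite cascade of such groups can leave an equilibrium at finite cost. No finite system started at the equilibrium can follow. The resulting gap between bounded and square integrable controls is a form of the Lavrentiev phenomenon. Under Condition \ref{cond:type} we close the gap by steering the strongly controlled particles with a feedback. The feedback is a version of the extremal shift rule of Krasovskii and Subbotin \cite{KraSub}, which Averboukh \cite{Ave} adapted to mean field differential games.

The gain of one derivative requires a different idea. Flandoli, Gubinelli, Giaquinta and Tortorelli \cite{FGGT} obtained the exponent $d/2$ for It\^o currents and, under extra structure, for Stratonovich currents. For Stratonovich currents of general semimartingales their exponent is $d/2+1$. We show that the It\^o--Stratonovich correction costs no derivative for any of our coefficients, however degenerate, and that it is superexponentially small. This is in the spirit of the time reversal argument of Lyons and Zheng \cite{LyoZhe} and of the energy estimates of Le Bris and Lions \cite{LeBLio}. Those arguments use a reversible measure or a density, and \eqref{eq:model} need not have either. We instead construct a nondegenerate process that shadows the particle system and apply the change of variables formula to a stochastic flow.

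For fixed noise intensity, large deviations of weakly interacting diffusions go back to Dawson and G\"artner \cite{DawGar}. Budhiraja, Dupuis and Fischer \cite{BDF} developed the weak convergence approach in that setting, taking uniqueness for the controlled limit equation as a hypothesis.

\subsection{Organization}
Section \ref{sec:prelim} contains the conditions and the statements. Section \ref{sec:laplace} derives the large deviation bounds from four lemmas and constructs the counterexamples. The lemmas are proved in Section \ref{sec:key}. The Appendix shows that the Sobolev exponents are optimal.

\subsection{Notation}
We write $\sX=\sC([0,T],\R^d)$, with supremum norm $\|\cdot\|_\infty$, and $\|\cdot\|_2$ for the norm of $L^2[0,T]$. Vectors and matrices carry the Euclidean norm $|\cdot|$. For a Polish space $S$ and $p\ge1$, $\sP_p(S)$ is the space of probability measures with finite $p$th moment, equipped with the Wasserstein distance $d_p$. For $\nu\in\sP_1(\R^d)$ we put $|\nu|_1=\int|y|\,\nu(dy)$ and $[\nu]=\int y\,\nu(dy)$. Expectation for the particle system is denoted by $E$, and expectation on auxiliary probability spaces by $\EE$. The constants $c,C\in(0,\infty)$ may change from line to line.

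A \emph{rate function} is a map $I:S\to[0,\infty]$ with compact sublevel sets. Random elements $Z^N$ of $S$ satisfy the upper bound, respectively the lower bound, with $I$ if
\[
 \limsup_{N\to\infty}\frac1{a_N}\log P(Z^N\in F)\le-\inf_FI,\qquad\text{respectively}\qquad \liminf_{N\to\infty}\frac1{a_N}\log P(Z^N\in G)\ge-\inf_GI,
\]
for all closed $F$ and all open $G$. Here $\inf\emptyset=\infty$.

\section{Preliminaries and Main Results}\label{sec:prelim}

The Brownian motions are defined on a filtered probability space satisfying the usual conditions. Throughout, $0<\eps_N\le1$ and $\eps_N\to0$ at an arbitrary rate.

\subsection{Main Conditions}

\begin{condition}\label{cond:coef}
There are $L<\infty$ and $\alpha\in[0,\frac12)$ such that, for all $x,y\in\R^d$ and $\nu,\nu'\in\sP_1(\R^d)$,
\[
 |b(x,\nu)-b(y,\nu')|+|\sigma(x,\nu)-\sigma(y,\nu')|\le L\big(|x-y|+d_1(\nu,\nu')\big),\qquad |\sigma(x,\delta_0)|\le L(1+|x|)^\alpha .
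\]
\end{condition}

Under this condition \eqref{eq:model} has a unique strong solution. After enlarging $L$ we have
\begin{equation}\label{eq:growth}
 |b(x,\nu)|\le L(1+|x|+|\nu|_1),\qquad |\sigma(x,\nu)|\le L\big((1+|x|)^\alpha+|\nu|_1\big).
\end{equation}
Two exponents are associated with $\alpha$:
\[
 q\doteq\frac1{1-\alpha}\in[1,2),\qquad \beta\doteq\frac1{2-q}=\frac{1-\alpha}{1-2\alpha}\in[1,\infty).
\]

\begin{condition}\label{cond:init}
The initial states $X_j^N(0)=x_j^N$ are nonrandom, $V^N(0)$ converges weakly to a probability measure $\mu_0$, and $\sup_N\frac1N\sum_j|x_j^N|^2<\infty$.
\end{condition}

It follows that $\mu_0\in\sP_2(\R^d)$ and $d_1(V^N(0),\mu_0)\to0$. The next definition measures how abruptly $\sigma$ can degenerate. We use the conventions $1/\infty=0$ and $t^\infty=0$ for $0\le t<1$.

\begin{definition}\label{def:type}
Let $k,\gamma\in[1,\infty]$. We say that $\sigma$ is of \emph{type $(k,\gamma)$} if for each compact $\sK\subset\sP_1(\R^d)$ there are $K\ge1$ and $r\in(0,1)$ such that
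\begin{equation}\label{eq:type}
 \big|\sigma(x,\nu)^\tp(x-y)\big|\le K\big|\sigma(y,\nu')^\tp(x-y)\big|+K|x-y|\big(|x-y|^k+d_1(\nu,\nu')^\gamma\big)
\end{equation}
whenever $\nu\in\sK$, $d_1(\nu,\nu')\le r$ and $|x-y|\le r$. We put $\kappa(k,\gamma)\doteq(1-1/k)\min(k,\gamma)$.
\end{definition}

Every Lipschitz $\sigma$ is of type $(1,1)$. The lower bound needs more.

\begin{condition}\label{cond:type}
The coefficient $\sigma$ is of type $(k,\gamma)$ for some $k,\gamma$ with $\kappa(k,\gamma)\ge\beta$.
\end{condition}

\begin{remark}\label{rem:examples}
Given Condition \ref{cond:coef}, each of the following implies Condition \ref{cond:type}.
\begin{enumerate}[(a)]
\item $\sigma=\sigma(\nu)$, bounded or not. Here one may take $\alpha=0$, and the type is $(\infty,1)$.
\item $\sigma=S\sigma_1$, where $S$ is a constant matrix, $\sigma_1$ is Lipschitz and $\sigma_1\sigma_1^\tp\ge c\,\mathrm{Id}$. This includes uniformly elliptic noise, and kinetic models with elliptic noise in the velocities. The type is $(\infty,\infty)$, so every $\alpha<\frac12$ is allowed. Indeed, for arguments as in \eqref{eq:type},
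\[
 \big|(\sigma(x,\nu)-\sigma(y,\nu'))^\tp z\big|\le C|S^\tp z|\le C\big|\sigma(y,\nu')^\tp z\big|,\qquad z\in\R^d.
\]
\item $\sigma=f^2S$, where $S$ is constant and $f(x,\nu)$ is a bounded Lipschitz scalar function, which may vanish. Here $\alpha=0$ and the type is $(2,2)$.
\item $\sigma(x)=f(x)^2(\mathrm{Id}-xx^\tp/|x|^2)$, where $f$ is Lipschitz with compact support in $\R^d\setminus\{0\}$. This is noise tangent to spheres. Since $|\sigma(x)^\tp(x-y)|=f(x)^2|x|^{-1}|x\wedge y|$, the type is $(2,\infty)$, and again $\alpha=0$.
\end{enumerate}
\end{remark}

\subsection{Stochastic Currents}
For $\bs=(s_1,s_2)\in[0,\infty)^2$, let $\Hs$ be the separable Hilbert space of $\R^d$-valued tempered distributions $F$ on $\R\times\R^d$ with
\[
 \|F\|_{-\bs}^2\doteq\int_{\R\times\R^d}|\hat F(\xi_0,\xi)|^2\,\varpi(\xi_0,\xi)\,d\xi_0\,d\xi<\infty,\qquad \varpi(\xi_0,\xi)\doteq(1+\xi_0^2)^{-s_1}(1+|\xi|^2)^{-s_2}.
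\]
The Fourier transform is taken componentwise, with kernel $e^{-i(\xi_0t+\xi\cdot x)}$. In \cite{BudCon} the time variable ranges over a bounded open interval containing $[0,T]$. All our currents are supported in $[0,T]\times\R^d$, and for such distributions a smooth cutoff in time shows that the two norms are equivalent.

Let $\mathcal O\doteq(\frac12,\infty)\times(\frac d2,\infty)$. For $\bs\in\mathcal O$ the weight $\varpi$ is integrable. Hence the linear maps
\[
 \ev(t,x):\R^d\to\Hs,\qquad \il\ev(t,x)z,\varphi\ir\doteq\varphi(t,x)\cdot z,
\]
are uniformly bounded and, by dominated convergence, uniformly continuous in $(t,x)$. For test functions $\varphi\in\sC_c^\infty(\R\times\R^d,\R^d)$ we have $J^N(\varphi)=\il\sI^N+\sS^N,\varphi\ir$ a.s., where
\begin{equation}\label{eq:split}
\begin{aligned}
 \sI^N&\doteq\frac1N\sum_{j=1}^N\int_0^T\ev\big(t,X_j^N(t)\big)\,dX_j^N(t),\\
 \il\sS^N,\varphi\ir&\doteq\frac1{2a_N}\sum_{j=1}^N\int_0^T\tr\Big[(\sigma\sigma^\tp)\big(X_j^N(t),V^N(t)\big)\,D\varphi\big(t,X_j^N(t)\big)\Big]dt .
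\end{aligned}
\end{equation}
Here $D$ is the spatial derivative. The It\^o current $\sI^N$ is an $\Hs$-valued It\^o integral. The correction $\sS^N$ is, for each sample point, a compactly supported distribution.

\begin{theorem}\label{thm:path}
Under Conditions \ref{cond:coef} and \ref{cond:init}, for all $N$ and $\bs\in\mathcal O$, the sum $\sJ^N\doteq\sI^N+\sS^N$ is an $\Hs$-valued random variable. It is a pathwise realization of $J^N$, meaning that $\il\sJ^N,\varphi\ir=J^N(\varphi)$ a.s.\ for each test function $\varphi$.
\end{theorem}

\subsection{Rate Function}
A \emph{controlled solution} is a random element $(X,u)$ of $\sX\times L^2([0,T],\R^m)$, defined on some probability space, such that $\EE\|X\|_\infty+\EE\|u\|_2^2<\infty$, the path $X$ is a.s.\ absolutely continuous, and
\begin{equation}\label{eq:limit}
 \dot X(t)=b(X(t),V(t))+\sigma(X(t),V(t))u(t),\qquad V(t)=\Law X(t),\qquad V(0)=\mu_0 .
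\end{equation}
We call it \emph{tame} if $\|u\|_2$ is a bounded random variable. Its current is
\begin{equation}\label{eq:G}
 \sG(X,u)\doteq\EE\int_0^T\ev(t,X(t))\big[b(X(t),V(t))+\sigma(X(t),V(t))u(t)\big]\,dt\in\Hs .
\end{equation}
This Bochner integral exists by \eqref{eq:growth} and the Cauchy--Schwarz inequality. Since the bracket equals $\dot X(t)$, the current of a controlled solution is determined by $\Law X$. Define
\[
 I(\mu,\sJ)\doteq\inf\Big\{\tfrac12\EE\|u\|_2^2:\ (X,u)\text{ is a controlled solution},\ \Law X=\mu,\ \sG(X,u)=\sJ\Big\},
\]
and let $I_{\rm tame}\ge I$ be the same infimum over tame solutions. The function $I$ is the rate function of \cite{BudCon}. That paper uses relaxed controls, but replacing a relaxed control by its barycenter preserves $X$ and does not increase the cost.

\subsection{Main Results}

\begin{theorem}[LDP]\label{thm:main}
Assume Conditions \ref{cond:coef} and \ref{cond:init}. Let $1\le p<2(1-\alpha)$, $s_1>\frac12$ and $s_2>\frac d2$. Then $I$ is a rate function on $\sP_p(\sX)\times\Hs$, and on this space, with speed $a_N$:
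\begin{enumerate}[(i)]
\item $(\mu^N,\sJ^N)$ satisfies the upper bound with $I$;
\item $(\mu^N,\sJ^N)$ satisfies the lower bound with $I_{\rm tame}$;
\item if Condition \ref{cond:type} holds, then $(\mu^N,\sJ^N)$ satisfies the lower bound with $I$, and hence the full LDP.
\end{enumerate}
\end{theorem}

By contraction, the corresponding bounds hold for $(V^N,\sJ^N)$ in $\sC([0,T],\sP_p(\R^d))\times\Hs$.

\begin{remark}
By Remark \ref{rem:examples}(a), the theorem contains \cite[Theorem 2.3]{BudCon}. The lower bound there also assumes that $\int f\,dV^N(0)\to\int f\,d\mu_0$ for every $\mu_0$-integrable $f$. Taking for $f$ the indicator of the countable set of all the points $x_j^N$ shows that $\mu_0$ must then be purely atomic. Theorem \ref{thm:main} allows every $\mu_0\in\sP_2(\R^d)$.
\end{remark}

The next result shows that Condition \ref{cond:type} cannot be removed and that its threshold $\beta$ is exact.

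\begin{theorem}[Failure of the LDP]\label{thm:fail}
Let $d=m=1$, $b(x,\nu)=[\nu]$ and $\mu_0=\delta_0$. Suppose that one of the following holds.
\begin{enumerate}[(a)]
\item $\sigma=\sigma(x)$ is bounded and Lipschitz, $\sigma(0)=0$, and $\sigma'(0)$ exists and is nonzero.
\item $\sigma(x,\nu)=\min\{(1+|x|)^\alpha,\ |x|^k+|[\nu]|^\gamma\}$, where $\alpha\in[0,\frac12)$, $k,\gamma\in[1,\infty)$ and $\kappa(k,\gamma)<\beta$.
\end{enumerate}
Then Condition \ref{cond:coef} holds, and in case (b) $\sigma$ is of type $(k,\gamma)$. For every sequence $\eps_N\to0$ the following are true.
\begin{enumerate}[(i)]
\item If all $x_j^N=0$, there is an open set $G$ with $\inf_GI=0$ and $P((\mu^N,\sJ^N)\in G)=0$ for all $N$.
\item There are initial data satisfying Condition \ref{cond:init} for which $(\mu^N,\sJ^N)$ satisfies no LDP with speed $a_N$, whatever the rate function.
\end{enumerate}
\end{theorem}

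We do not claim that Condition \ref{cond:type} is necessary for each individual $\sigma$. For smooth scalar coefficients, however, the two theorems give a complete answer.

\begin{corollary}\label{cor:oned}
Let $d=m=1$, and let $\sigma=\sigma(x)$ be $\sC^2$ with $\sigma,\sigma',\sigma''$ bounded. The LDP of Theorem \ref{thm:main} holds for all Lipschitz $b$ and all initial data satisfying Condition \ref{cond:init} if and only if $\sigma'$ vanishes at every zero of $\sigma$.
\end{corollary}

Finally, the ranges of $\alpha$, $p$ and $\bs$ are optimal even without interaction.

\begin{prop}\label{prop:sharp}
Let $b=0$ and $x_j^N=0$.
\begin{enumerate}[(i)]
\item Let $d=m=1$ and $\sigma(x)=(1+x^2)^{\alpha/2}$ with $\alpha\in[0,1]$. If $p\ge\max\{1,2(1-\alpha)\}$, then $\mu^N$ does not satisfy the upper bound in $\sP_p(\sX)$ with any rate function.
\item Let $m=d\ge2$ and $\sigma=\mathrm{Id}$. If $s_1\le\frac12$ or $s_2\le\frac d2$, then for no $N$ does $J^N$ have a pathwise realization in $\Hs$.
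\end{enumerate}
\end{prop}

In particular, for $\alpha\ge\frac12$ the upper bound can fail already in $\sP_1(\sX)$. No optimality is asserted for $\bs$ when $d=1$.

\section{Laplace Asymptotics and Variational Representation}\label{sec:laplace}

In Sections \ref{sec:var}--\ref{sec:rate} and in Section \ref{sec:key} we assume Conditions \ref{cond:coef} and \ref{cond:init}, and we fix $p\in[1,2/q)$ and $\bs\in\mathcal O$. We prove the bounds first for $(\mu^N,\sI^N)$ and then show that $\sS^N$ is negligible.

\subsection{Variational Representation}\label{sec:var}
Let $\sA_N$ be the set of progressively measurable $\R^{Nm}$-valued processes $(u_1,\dots,u_N)$ whose cost
\[
 c^N\doteq\frac1{2N}\sum_{j=1}^N\|u_j\|_2^2
\]
is a bounded random variable. For such a control let $\bar X_j^N(0)=x_j^N$ and
\[
 d\bar X_j^N=\big[b(\bar X_j^N,\bar V^N)+\sigma(\bar X_j^N,\bar V^N)u_j\big]dt+dM_j^N,\qquad M_j^N(t)\doteq\eps_N\int_0^t\sigma(\bar X_j^N,\bar V^N)\,dW_j .
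\]
The objects $\bar V^N,\bar\mu^N,\bar\sI^N$ are formed from the $\bar X_j^N$ as in \eqref{eq:model}, \eqref{eq:objects} and \eqref{eq:split}.

The formula of \cite{BouDup} (see \cite[Chapter 8]{BudDup} for general filtrations) states that, for a bounded Borel functional $\Phi$ of a finite dimensional Brownian motion $W$,
\[
 -\log Ee^{-\Phi(W)}=\inf_vE\Big[\tfrac12\|v\|_2^2+\Phi\Big(W+\int_0^\cdot v(s)\,ds\Big)\Big],
\]
where $v$ ranges over progressively measurable processes with $\|v\|_2$ bounded. Take $v=u/\eps_N$ and identify the shifted functional by Girsanov's theorem. For bounded continuous $F$ on $\sP_p(\sX)\times\Hs$ this gives
\begin{equation}\label{eq:rep}
 -\frac1{a_N}\log Ee^{-a_NF(\mu^N,\sI^N)}=\inf_{\sA_N}E\big[c^N+F(\bar\mu^N,\bar\sI^N)\big].
\end{equation}

\subsection{Compactness Properties}
A \emph{perturbed solution} is a random element $(X,u,M)$ of $\sX\times L^2([0,T],\R^m)\times\sX$ with $\EE\|X\|_\infty<\infty$ and
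\begin{equation}\label{eq:pert}
 X(t)=X(0)+\int_0^tv(s)\,ds+M(t),\qquad v\doteq b(X,V)+\sigma(X,V)u,\qquad V(t)\doteq\Law X(t).
\end{equation}
Its \emph{size} is $\EE[|X(0)|^2+\|u\|_2^2+\|M\|_\infty^2]$. When the size is finite, $\sG(X,u)$ is again defined by \eqref{eq:G}. The following three lemmas are proved in Section \ref{sec:key}.

\begin{lemma}\label{lem:compact}
Let $(X_n,u_n,M_n)$ be perturbed solutions of uniformly bounded size, with $\Law X_n(0)\to\mu_0$ weakly and $\EE\|M_n\|_\infty^2\to0$. Then a subsequence of $(\Law X_n,\sG(X_n,u_n))$ converges in $\sP_p(\sX)\times\Hs$ to a point $(\mu,\sJ)$ with
\[
 I(\mu,\sJ)\le\liminf_{n\to\infty}\tfrac12\EE\|u_n\|_2^2 .
\]
\end{lemma}

For almost every sample point, the map $j\mapsto(\bar X_j^N,u_j,M_j^N)$ is a perturbed solution on $\{1,\dots,N\}$ with the uniform measure. For this solution $\Law X=\bar\mu^N$ and $\sG(X,u)=\bar\sI^N-\sM^N(T)$, where
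\[
 \sM^N(t)\doteq\frac1N\sum_{j=1}^N\int_0^t\ev(s,\bar X_j^N(s))\,dM_j^N(s).
\]
We collect the noise terms in
\[
 \sE^N(t)\doteq\frac1N\sum_{j=1}^N\sup_{s\le t}|M_j^N(s)|^2+\|\sM^N(t)\|_{-\bs}^2 .
\]

\begin{lemma}\label{lem:noise}
For all $\ell<\infty$ and $\delta>0$, we have $\sup_{\sA_N}P(c^N\le\ell,\ \sE^N(T)>\delta)\to0$ as $N\to\infty$.
\end{lemma}

The third lemma concerns the uncontrolled system. Its first assertion proves Theorem \ref{thm:path}. Put
\[
 \Omega_R^N\doteq\Big\{\sup_{t\le T}|V^N(t)|_1\le R\Big\}.
\]

\begin{lemma}\label{lem:strat}
For each $N$, $\sS^N$ is an $\Hs$-valued random variable. For all $R<\infty$ and $\delta>0$,
\[
 \lim_{N\to\infty}\frac1{a_N}\log P\big(\Omega_R^N\cap\{\|\sS^N\|_{-\bs}>\delta\}\big)=-\infty .
\]
\end{lemma}

\subsection{Proof of the Upper Bound}
Let $F$ be bounded and continuous. Fix a real number $\iota<\inf(F+I)$ and put $\ell=|\iota|+\sup|F|$. We claim that there are $\delta>0$ and $N_0$ such that, for every $N\ge N_0$ and every control,
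\begin{equation}\label{eq:pathwise}
 c^N+F(\bar\mu^N,\bar\sI^N)\ge\iota\qquad\text{a.s.\ on }\{c^N\le\ell,\ \sE^N(T)\le\delta\}.
\end{equation}
Otherwise we could choose $N_n\to\infty$, controls and sample points for which the inequality fails, while $c^{N_n}\le\ell$ and $\sE^{N_n}(T)\to0$. Lemma \ref{lem:compact}, applied to the corresponding perturbed solutions, would then give a point at which $F+I\le\iota$. This contradiction proves the claim.

The inequality in \eqref{eq:pathwise} is trivial on $\{c^N>\ell\}$, and its left side is always at least $\iota-\ell$. Therefore
\[
 E\big[c^N+F(\bar\mu^N,\bar\sI^N)\big]\ge\iota-\ell\,P\big(c^N\le\ell,\ \sE^N(T)>\delta\big),\qquad N\ge N_0 .
\]
By Lemma \ref{lem:noise}, the lower limit of \eqref{eq:rep} is at least $\inf(F+I)$. We check in Section \ref{sec:rate} that $I$ is a rate function. The Laplace upper bound just proved therefore implies the large deviation upper bound for $(\mu^N,\sI^N)$; see \cite[Chapter 1]{BudDup}.

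Outside $\Omega_R^N$ we have $\int\|x\|_\infty\,\mu^N(dx)\ge R$. This inequality defines closed sets that decrease to the empty set as $R\to\infty$, so the infimum of $I$ over them tends to infinity. Together with Lemma \ref{lem:strat}, this yields
\begin{equation}\label{eq:equiv}
 \lim_{N\to\infty}\frac1{a_N}\log P\big(\|\sJ^N-\sI^N\|_{-\bs}>\delta\big)=-\infty,\qquad\delta>0 .
\end{equation}
Since $I$ is a rate function, its infimum over the closed $\delta$-neighborhood of a closed set tends to its infimum over that set as $\delta\to0$. Hence \eqref{eq:equiv} transfers the upper bound to $(\mu^N,\sJ^N)$. This proves Theorem \ref{thm:main}(i).\qed

\subsection{Proof of the Lower Bound}\label{sec:lower}
We begin with part (ii). Let $(X,u)$ be a tame solution, let $\mu=\Law X$ and $\sJ=\sG(X,u)$, and let $G$ be an open set containing $(\mu,\sJ)$. By \eqref{eq:equiv} it suffices to prove, for all such $G$, that
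\begin{equation}\label{eq:tamelower}
 \liminf_{N\to\infty}\frac1{a_N}\log P\big((\mu^N,\sI^N)\in G\big)\ge-\tfrac12\EE\|u\|_2^2 .
\end{equation}

Couple $(X,u)$ with an index $\mathsf j$, uniform on $\{1,\dots,N\}$, so that $\EE|x^N_{\mathsf j}-X(0)|=d_1(V^N(0),\mu_0)$. Draw independent pairs $(\phi_j^N,u_j^N)$, $1\le j\le N$, from the conditional laws of $(X,u)$ given $\mathsf j=j$. The random measure $\nu^N=\frac1N\sum_j\delta_{\phi_j^N}$ has mean $\mu$, and its integral against a bounded function has variance $O(1/N)$. Thus $\nu^N\to\mu$ weakly in probability. The convergence also holds in $d_1$, because the expected tails of the first moment of $\nu^N$ are those of $\mu$. Similarly, the average of the bounded variables $\|u_j^N\|_2^2$ converges in probability to $\EE\|u\|_2^2$. We may therefore fix nonrandom realizations for which
\begin{equation}\label{eq:quant}
 d_1(\nu^N,\mu)\to0,\qquad\frac1N\sum_j|x_j^N-\phi_j^N(0)|\to0,\qquad\frac1N\sum_j\|u_j^N\|_2^2\to\EE\|u\|_2^2 ,
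\end{equation}
the norms $\|u_j^N\|_2$ are uniformly bounded, and $\dot\phi_j^N=b(\phi_j^N,V)+\sigma(\phi_j^N,V)u_j^N$.

Use the $u_j^N$ as controls. Put $e_j(t)=\sup_{s\le t}|\bar X_j^N(s)-\phi_j^N(s)|$ and $\bar e=\frac1N\sum_je_j$. Then $d_1(\bar V^N(t),V(t))\le\bar e(t)+d_1(\nu^N,\mu)$. Since the integrals $\int_0^T|u_j^N|\,dt$ are uniformly bounded, Gronwall's inequality gives
\[
 e_j(t)\le C\Big(|x_j^N-\phi_j^N(0)|+\|M_j^N\|_\infty+d_1(\nu^N,\mu)+\int_0^t(1+|u_j^N(s)|)\,\bar e(s)\,ds\Big).
\]
Average over $j$ and apply Gronwall's inequality again. By \eqref{eq:quant} and Lemma \ref{lem:noise}, $\bar e(T)\to0$ in probability, and hence $d_1(\bar\mu^N,\mu)\to0$ in probability.

Every subsequence thus has a further subsequence along which $d_1(\bar\mu^N,\mu)+\sE^N(T)\to0$ a.s. Along it, Lemma \ref{lem:compact} shows that $(\bar\mu^N,\bar\sI^N)$ is a.s.\ relatively compact in $\sP_p(\sX)\times\Hs$ and that $I$ is finite at each limit point. The first coordinate of a limit point is $\mu$, and this determines the second. Hence $(\bar\mu^N,\bar\sI^N)\to(\mu,\sJ)$ in probability.

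Take $\ell>\frac12\EE\|u\|_2^2$ and a continuous $F$ with $0\le F\le\ell$, $F(\mu,\sJ)=0$ and $F=\ell$ outside $G$. The controls just constructed show that the upper limit of \eqref{eq:rep} is at most $\frac12\EE\|u\|_2^2$. Since $Ee^{-a_NF(\mu^N,\sI^N)}\le P((\mu^N,\sI^N)\in G)+e^{-a_N\ell}$, we obtain \eqref{eq:tamelower} and part (ii).

Part (iii) rests on the following lemma, which is proved in Section \ref{sec:approx}.

\begin{lemma}\label{lem:approx}
Assume in addition Condition \ref{cond:type}. For each controlled solution $(X,u)$ and each $\theta>0$ there are tame solutions $(Y_n,w_n)$, on the same probability space, such that $\EE\|Y_n-X\|_\infty\to0$ and $\EE\|w_n\|_2^2\le\EE\|u\|_2^2+\theta$.
\end{lemma}

As above, Lemma \ref{lem:compact} gives $(\Law Y_n,\sG(Y_n,w_n))\to(\Law X,\sG(X,u))$ in $\sP_p(\sX)\times\Hs$. Consequently $\inf_GI_{\rm tame}=\inf_GI$ for every open $G$, and (iii) follows from (ii).\qed

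\subsection{Rate Function Property}\label{sec:rate}
Given a sequence in $\{I\le\ell\}$, represent its $n$th term by a controlled solution of cost at most $\ell+1/n$. Lemma \ref{lem:compact} with $M_n=0$ gives a subsequence that converges to a point of $\{I\le\ell\}$. Thus the sublevel sets are compact.\qed

\subsection{Failure of the Lower Bound}
We now prove Theorem \ref{thm:fail}. In case (b), the second entry of the minimum is the smaller one only for $(x,[\nu])$ in a bounded set, so $\sigma$ is Lipschitz. It is of type $(k,\gamma)$, because $(1+|x|)^\alpha\le2(1+|y|)^\alpha$ for $|x-y|\le1$ and
\[
 |x|^k+|[\nu]|^\gamma\le C\big(|y|^k+|[\nu']|^\gamma+|x-y|^k+d_1(\nu,\nu')^\gamma\big).
\]

\emph{Step 1: the cost of one amplification.} We claim that there are $\theta\in(0,1)$ and $z_*>0$ with the following property. For every small $\eta>0$ there are $D_\eta\ge z_*$ and a positive Lipschitz function $f_\eta$ on $[0,D_\eta]$ such that
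\begin{gather}
 |\sigma(z+y,\nu)|\ge f_\eta(y)\qquad\text{if }0\le y\le D_\eta,\quad\eta\le z\le z_*,\quad[\nu]\ge\eta,\label{eq:amp1}\\
 A_\eta\doteq\int_0^{D_\eta}\frac{dy}{f_\eta(y)}\qquad\text{satisfies}\qquad A_\eta^2\le CD_\eta\,\eta^{-\theta}.\label{eq:amp2}
\end{gather}
In case (a), choose $z_*$ so that $|\sigma(x)|\ge cx$ on $[0,2z_*]$. Take $D_\eta=z_*$ and $f_\eta(y)=c(\eta+y)$. Then $A_\eta\le C\log(1/\eta)$, and $\theta=\frac12$ works.

In case (b), write $\kappa=\kappa(k,\gamma)$. Take $z_*=1$, $\theta\in(\kappa/\beta,1)$, $D_\eta=\eta^{-q\theta\beta}$ and
\[
 f_\eta(y)=\min\{(1+y)^\alpha,\ (\eta+y)^k+\eta^\gamma\}.
\]
The second entry is at least $2^{-k}(y+\eta^{\min(k,\gamma)/k})^k$. Splitting the integral at $y=1$ gives
\[
 A_\eta\le C\big(\eta^{-\kappa}\log(1/\eta)+D_\eta^{1-\alpha}\big)\le C\eta^{-\theta\beta}.
\]
Since $\beta(2-q)=1$, \eqref{eq:amp2} follows.

\emph{Step 2: the cascade.} Fix $\rho\in(0,\frac12)$ with $4\rho^{1-\theta}<1$. Put $t_n=2^{-n}T$ and $\eta_n=T(\rho/2)^{n+2}$, and write $D_n,f_n,A_n$ for the objects of Step 1 with $\eta=\eta_n$. Let $n_0$ be large, let $\zeta\in[0,\eta_{n_0}]$, and set
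\[
 S=\{n\ge n_0:\eta_{n-2}>\zeta\},\qquad p_n=\rho^n/D_n .
\]
The set $S$ contains $n_0$, and it is finite if $\zeta>0$. Let $y_n$ be the continuous function that vanishes on $[0,t_{n+1}]$, solves $\dot y_n=A_nf_n(y_n)/t_{n+1}$ on $[t_{n+1},t_n]$, and is constant on $[t_n,T]$. By the definition of $A_n$, its final value is $D_n$. Let $z$ solve
\[
 \dot z=z+\sum_{n\in S}p_ny_n,\qquad z(0)=\zeta .
\]
If $n_0$ is large enough, then $\sum_{n\in S}p_n\le1$ and $\zeta\le z\le e^T(\eta_{n_0}+2\rho^{n_0})\le z_*$. Let $X=z+y_n$ with probability $p_n$ for $n\in S$, and let $X=z$ with the remaining probability. Then $\EE\|X\|_\infty<\infty$, and $V(t)=\Law X(t)$ satisfies $[V(t)]=\dot z(t)\ge z(t)$.

For $n\in S$ we have $z\ge\eta_n$ on $[t_{n+1},T]$. Indeed, if $n+2\in S$, then $\dot z\ge\rho^{n+2}$ after time $t_{n+2}$, so $z(t_{n+1})\ge\rho^{n+2}t_{n+2}=\eta_n$. If $n+2\notin S$, then $z\ge\zeta\ge\eta_n$.

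On the event $\{X=z+y_n\}$ put $u=\dot y_n/\sigma(X,V)$ for $t\in[t_{n+1},t_n]$, and put $u=0$ in all other cases. By \eqref{eq:amp1} this is well defined, and $|u|\le A_n/t_{n+1}$ on that event. Thus $(X,u)$ is a controlled solution with initial law $\delta_\zeta$, and it is tame when $\zeta>0$. By \eqref{eq:amp2},
\begin{equation}\label{eq:cascade}
 \tfrac12\EE\|u\|_2^2\le\sum_{n\ge n_0}\frac{p_nA_n^2}{t_{n+1}}\le C\sum_{n\ge n_0}(4\rho^{1-\theta})^n\doteq\ell(n_0),\qquad [V(T)]\ge\rho^{n_0}.
\end{equation}
The number $\ell(n_0)$ does not depend on $\zeta$ and tends to zero as $n_0\to\infty$.

\emph{Step 3: conclusion.} Let $G=\{(\mu,\sJ):\int x(T)\,\mu(dx)>0\}$, an open set. Taking $\zeta=0$ and $n_0\to\infty$ in \eqref{eq:cascade} gives $\inf_GI=0$. If all $x_j^N=0$, then pathwise uniqueness gives $X_j^N\equiv0$, because $b(0,\delta_0)=\sigma(0,\delta_0)=0$. This proves (i).

For (ii), fix $n_0$ and let $F\subset G$ be the closed set on which $\int x(T)\,\mu(dx)\ge\rho^{n_0}/2$. If all particles start at $\zeta\in(0,\eta_{n_0}]$, then Theorem \ref{thm:main}(ii) and \eqref{eq:cascade} give
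\[
 P\big((\mu^N,\sJ^N)\in F\big)\ge e^{-a_N(\ell(n_0)+1)}\qquad\text{for all }N\ge N(\zeta).
\]
Hence the same bound holds for all large $N$ if the particles start at $\zeta_N$, where $\zeta_N\downarrow0$ slowly enough. Take $x_j^N=\zeta_N$ for even $N$ and $x_j^N=0$ for odd $N$. Suppose that an LDP held with a function $I'$. The upper bound along even $N$ would give $\inf_FI'<\infty$, and the lower bound along odd $N$ would give $\inf_GI'=\infty$. This is impossible, since $F\subset G$.\qed

\begin{proof}[Proof of Corollary \ref{cor:oned}]
If $\sigma$ has a simple zero, translate it to the origin and apply Theorem \ref{thm:fail}(a). Otherwise $f=|\sigma|$ is $\sC^1$, and $f'$ is Lipschitz with constant $C=\sup|\sigma''|$. From $0\le f(y+h)\le f(y)+f'(y)h+Ch^2/2$ for all $h$, we get $f'(y)^2\le2Cf(y)$. It follows that $f(x)\le2f(y)+C|x-y|^2$. Thus $\sigma$ is of type $(2,\infty)$, and Theorem \ref{thm:main} applies with $\alpha=0$.
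\end{proof}

\subsection{Optimality of the Growth and Wasserstein Exponents}
We prove Proposition \ref{prop:sharp}(i). A single distant particle is responsible, as it is for Sanov's theorem in Wasserstein spaces \cite{WWW}. Let $g(x)=\int_0^xdy/\sigma(y)$. Since $\alpha\ge1-p/2$, we have $g(2N^{1/p})\le C\sqrt N$. It\^o's formula and $|\sigma'|\le1$ give $g(X_1^N(T))\ge\eps_NW_1(T)-T/2$. Therefore
\[
 P\big(X_1^N(T)\ge2N^{1/p}\big)\ge P\big(\eps_NW_1(T)\ge C\sqrt N\big)\ge e^{-Ca_N}.
\]
If $N^{1/p}\ge R$, then on the first of these events $\mu^N$ belongs to the closed set
\[
 F_R=\Big\{\mu\in\sP_p(\sX):\int(|x(T)|-R)_+^p\,\mu(dx)\ge1\Big\}.
\]
An upper bound with a rate function $I'$ would give $\inf_{F_R}I'\le C$ for every $R$. Since the sets $F_R$ decrease to the empty set, this contradicts the compactness of $\{I'\le C+1\}$.\qed

\section{Proofs of Key Lemmas}\label{sec:key}

We start with an a priori estimate. It holds with the same constant if $T$ is replaced by a shorter horizon.

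\begin{lemma}\label{lem:apriori}
For each $B<\infty$ there is $C<\infty$ such that every perturbed solution of size at most $B$ satisfies $\sup_t|V(t)|_1\le C$ and
\[
 \|X\|_\infty+\|v\|_2\le C\big(1+|X(0)|+\|M\|_\infty+\|u\|_2^q\big)\qquad\text{a.s.}
\]
\end{lemma}

\begin{proof}
The function $h(t)=1+|V(t)|_1$ is bounded, and $\EE(1+|X(t)|)^{2\alpha}\le h(t)$ because $2\alpha\le1$. By \eqref{eq:growth} and the Cauchy--Schwarz inequality,
\[
 h(t)\le1+2\sqrt B+2L\int_0^t\Big(1+\big(\EE|u(s)|^2\big)^{1/2}\Big)h(s)\,ds .
\]
Gronwall's inequality gives $h\le C$. Hence $|v|\le C(1+|X|)+C(1+|X|)^\alpha|u|$, and a pathwise application of Gronwall's inequality yields
\[
 1+\|X\|_\infty+\|v\|_2\le C\big(1+|X(0)|+\|M\|_\infty\big)+C(1+\|X\|_\infty)^\alpha\|u\|_2 .
\]
By Young's inequality the last term is at most $\frac12(1+\|X\|_\infty)+C\|u\|_2^q$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:compact}}
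Pass to a subsequence along which $\EE\|u_n\|_2^2$ tends to its lower limit. By Lemma \ref{lem:apriori},
\begin{equation}\label{eq:moment}
 \sup_n\EE\big(\|X_n\|_\infty+\|v_n\|_2\big)^{2/q}<\infty .
\end{equation}
Since $X_n-M_n$ has derivative $v_n$, the Arzel\`a--Ascoli theorem shows that the triples $(X_n,M_n,\|u_n\|_2)$ are tight in $\sX\times\sX\times\R$. By Skorokhod's theorem, along a further subsequence we may replace them by copies $(X_n,M_n,\rho_n)$ that converge a.s.\ to a limit $(X,0,\rho)$. On the new space let $v_n$ be the derivative of $X_n-M_n$, and put
\[
 u_n=\sigma(X_n,V_n)^+\big(v_n-b(X_n,V_n)\big),
\]
where $+$ denotes the Moore--Penrose inverse, which is a Borel map. Then \eqref{eq:pert} still holds, $\|u_n\|_2\le\rho_n$, and $\sG(X_n,u_n)$ is unchanged.

Since $p<2/q$, \eqref{eq:moment} gives $\EE\|X_n-X\|_\infty^p\to0$. Thus $\Law X_n\to\Law X$ in $\sP_p(\sX)$, and $V_n(t)\to V(t)\doteq\Law X(t)$ in $d_1$ uniformly in $t$, with $V(0)=\mu_0$.

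At almost every sample point, $(u_n)$ is bounded in $L^2$ and so has a weak limit point $w$ with $\|w\|_2\le\rho$. The coefficients converge uniformly in time, so $\dot X=b(X,V)+\sigma(X,V)w$. It follows that the measurable control $u=\sigma(X,V)^+(\dot X-b(X,V))$ satisfies \eqref{eq:limit} and $\|u\|_2\le\rho$. By Fatou's lemma, $\EE\|u\|_2^2\le\liminf_n\EE\rho_n^2$.

It remains to treat the currents. At almost every sample point, $(v_n)$ is bounded in $L^2$ and its primitives converge, so $v_n\to\dot X$ weakly. The operator $v\mapsto\int_0^T\ev(t,X(t))v(t)\,dt$ from $L^2$ to $\Hs$ is compact, since its kernel is a uniform limit of step functions. Moreover $\ev(t,X_n(t))\to\ev(t,X(t))$ uniformly in $t$. Hence
\[
 \int_0^T\ev(t,X_n(t))v_n(t)\,dt\to\int_0^T\ev(t,X(t))\dot X(t)\,dt\qquad\text{in the norm of }\Hs,\text{ a.s.}
\]
The norms on the left are uniformly integrable by \eqref{eq:moment}. Therefore $\sG(X_n,u_n)\to\sG(X,u)$.\qed

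\subsection{Proof of Lemma \ref{lem:noise}}
We may assume $\delta<1$. Let $\tau$ be the first time $t$ at which
\[
 \frac1N\sum_j\sup_{s\le t}|M_j^N(s)|^2\ge1\qquad\text{or}\qquad\frac1{2N}\sum_j\int_0^t|u_j|^2ds\ge\ell+1,
\]
with $\tau=T$ if there is no such time. Lemma \ref{lem:apriori}, applied at each sample point on $[0,\tau]$, gives $|\bar V^N(t)|_1\le C$ for $t\le\tau$. The constant depends neither on $N$ nor on the control. By \eqref{eq:growth}, $\frac1N\sum_j|\sigma(\bar X_j^N,\bar V^N)|^2\le C$ on $[0,\tau]$. Doob's inequality and the It\^o isometry now give $E\,\sE^N(\tau)\le C\eps_N^2$. On $\{c^N\le\ell\}$, either $\tau=T$ or $\sE^N(\tau)\ge1$. The probability in the lemma is therefore at most $P(\sE^N(\tau)>\delta)\le C\eps_N^2/\delta$.\qed

\subsection{Proof of Lemma \ref{lem:strat}}
Fix $R$. In this proof $c$ and $C$ depend only on $d,m,L,T,R$. We write $\eps=\eps_N$, $\Omega_R=\Omega_R^N$ and $\bX=(X_1,\dots,X_N)$ for the solution of \eqref{eq:model}. Let $\Lambda\ge e$ and $\lambda\in\R$. Let $\varphi:\R\times\R^d\to\R^d$ be smooth, not necessarily with compact support, and suppose that
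\begin{equation}\label{eq:phi}
 |\varphi|\le1,\qquad|D\varphi|\le\Lambda,\qquad|D^2\varphi|\le\Lambda^2 .
\end{equation}
Steps 1--3 prove the following estimate, in which the derivatives of $\varphi$ enter only through a logarithm:
\begin{equation}\label{eq:key}
 E\big[1_{\Omega_R}\exp\big(\lambda a_N\il\sS^N,\varphi\ir\big)\big]\le e^{CH},\qquad H\doteq N\log\Lambda+\lambda^2a_N .
\end{equation}

\emph{Step 1: a shadowing process.} For $\bx\in(\R^d)^N$, let $b_j(\bx)$ and $\sigma_j(\bx)$ be the coefficients evaluated at $(x_j,\frac1N\sum_i\delta_{x_i})$. Put $\eta=\Lambda^{-2}$. Let $\tilde b_j$ and $\tilde\sigma_j$ be their convolutions with a smooth probability density supported in $\{\max_i|x_i|\le\eta\}$. These functions have bounded derivatives of every positive order. With $D_j$ denoting differentiation in the $j$th particle,
\begin{equation}\label{eq:moll}
\begin{gathered}
 |D_j\tilde b_j|+|D_j\tilde\sigma_j|\le C,\\
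 |\tilde b_j(\by)-b_j(\bx)|+|\tilde\sigma_j(\by)-\sigma_j(\bx)|\le4L\eta\qquad\text{if }\max_i|x_i-y_i|\le\eta .
\end{gathered}
\end{equation}
Enlarge the probability space to carry $d$-dimensional Brownian motions $B_j$ and variables $Z_j(0)$ uniform on the ball $\{|z|\le\frac12\}$. We take all of them independent of one another and of the original filtration. Let $U(z)=-\log(1-|z|^2)\ge0$ on the open unit ball, and note that $|D^2U|\le C(1+|\nabla U|^2)$. For a constant $K_0$, define $Y_j=X_j+\eta Z_j$ by
\begin{equation}\label{eq:shadow}
 dY_j=\tilde b_j(\bY)\,dt+\eps\tilde\sigma_j(\bY)\,dW_j+\eta\big(dB_j-K_0\nabla U(Z_j)\,dt\big).
\end{equation}
The coefficients are locally Lipschitz, so there is a unique solution up to the first time at which some $|Z_j|$ approaches $1$. Until then, by \eqref{eq:moll},
\[
 dZ_j=g_j\,dt+h_j\,dW_j+dB_j-K_0\nabla U(Z_j)\,dt,\qquad|g_j|+|h_j|\le4L .
\]
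By It\^o's formula, the drift of $U(Z_j)$ is at most $C(1+|\nabla U(Z_j)|^2)-K_0|\nabla U(Z_j)|^2$, with $C$ independent of $K_0$. Choose $K_0=C+1$ and put $Q(t)=\sum_j\int_0^t|\nabla U(Z_j)|^2ds$. We obtain
\begin{equation}\label{eq:lyap}
 \sum_jU(Z_j(t))+Q(t)\le CN+\sN_0(t),\qquad\il\sN_0\ir(t)\le C_0Q(t),
\end{equation}
for a continuous local martingale $\sN_0$ starting at zero and a constant $C_0=C_0(L)$. Stopping and taking expectations shows that $\sum_jU(Z_j)$ reaches the level $n$ by time $T$ with probability at most $CN/n$. Thus $\bY$ is defined on all of $[0,T]$, $Q(T)<\infty$, and $|Y_j-X_j|<\eta$ throughout. Moreover, \eqref{eq:lyap} gives
\[
 \frac{Q(T)}{2C_0}\le CN+\frac{\sN_0(T)}{C_0}-\frac{\il\sN_0\ir(T)}{2C_0^2}.
\]
Exponential local martingales are supermartingales, so
\begin{equation}\label{eq:Q}
 Ee^{cQ(T)}\le e^{CN}.
\end{equation}

\emph{Step 2: change of variables.} Choose a smooth compactly supported $\chi:(\R^d)^N\to[0,1]$ that equals $1$ near $\{\max_i|y_i|\le NR+1\}$, and let
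\[
 f_j(t,\by)=\lambda\chi(\by)\,\tilde\sigma_j(\by)^\tp\varphi(t,y_j)\in\R^m .
\]
Consider the auxiliary system
\begin{equation}\label{eq:flow}
 d\Phi_j=(\tilde b_j+\tilde\sigma_jf_j)(t,\Phi)\,dt+\eps\tilde\sigma_j(\Phi)\,dW_j+\eta\,dB_j,\qquad1\le j\le N .
\end{equation}
Its coefficients are smooth, with bounded spatial derivatives of every positive order. Such an equation generates a flow of smooth diffeomorphisms of $\R^{Nd}$ whose derivative solves the linearized equation \cite[Section 4.6]{Kun}. It\^o's formula for $\log\det$ shows that the Jacobian determinant at time $T$ is $e^\Gamma$, where
\begin{equation}\label{eq:Gamma}
 \Gamma=\sum_{j,l}\eps\int_0^T\dv_j\tilde\sigma_j^l\,dW_j^l+\sum_j\int_0^T\Big(\dv_j(\tilde b_j+\tilde\sigma_jf_j)-\frac{\eps^2}2\sum_l\tr\big[(D_j\tilde\sigma_j^l)^2\big]\Big)dt .
\end{equation}
Here $\tilde\sigma_j^l$ is the $l$th column of $\tilde\sigma_j$, and the integrands are evaluated along $\Phi$. Only the derivatives $D_j$ appear, because the vector field multiplying $dW_j^l$ vanishes outside its $j$th block.

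Let $\psi(\by)=\prod_jc_de^{-|y_j|}$, normalized to be a probability density. By the change of variables formula, the integral of $\psi(\Phi(T))e^\Gamma$ over all starting points equals $1$ a.s. The law of $\bY(0)$ has a density bounded by $(C\eta^{-d})^N$. Hence a solution of \eqref{eq:flow} with this initial law satisfies
\begin{equation}\label{eq:volume}
 E\big[\psi(\Phi(T))e^\Gamma\big]\le(C\eta^{-d})^N\le e^{CH}.
\end{equation}

By \eqref{eq:shadow}, the process $\bY$ solves \eqref{eq:flow} with $W_j$ and $B_j$ replaced by
\[
 \hat W_j=W_j-\eps^{-1}\int_0^\cdot f_j(t,\bY)\,dt,\qquad\hat B_j=B_j-K_0\int_0^\cdot\nabla U(Z_j)\,dt .
\]
Let $\hat\Gamma$ be the expression \eqref{eq:Gamma} formed with $\bY$ and $\hat W$, and put
\[
 \sN_1=\sum_j\int_0^\cdot\big(\eps^{-1}f_j(t,\bY)\cdot dW_j+K_0\nabla U(Z_j)\cdot dB_j\big).
\]
Stop $\sN_1$ and the drifts of $\hat W,\hat B$ when $Q$ reaches $n$. Novikov's condition then holds, and the modified processes are Brownian motions under the corresponding Girsanov measure. On $\{Q(T)<n\}$, the solution of \eqref{eq:flow} that they drive from $\bY(0)$ coincides with $\bY$. Apply \eqref{eq:volume} under the new measure, restrict to this event, and let $n\to\infty$. Monotone convergence gives
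\begin{equation}\label{eq:Theta}
 Ee^\Theta\le e^{CH},\qquad\Theta\doteq\hat\Gamma+\sN_1(T)-\tfrac12\il\sN_1\ir(T)+\log\psi(\bY(T)).
\end{equation}

\emph{Step 3: identification of the correction.} On $\Omega_R$ we have $\frac1N\sum_j|Y_j|\le R+1$, and $\chi=1$ near $\bY$. By \eqref{eq:growth} and \eqref{eq:moll}, we also have on $\Omega_R$
\begin{equation}\label{eq:sigsum}
 \sum_j\big(|\sigma_j(\bX)|^2+|\tilde\sigma_j(\bY)|^2\big)\le CN .
\end{equation}
Let $\sN_2=\eps\sum_{j,l}\int_0^\cdot\dv_j\tilde\sigma_j^l(\bY)\,dW_j^l$, so that $\il\sN_2\ir(T)\le CN$. When $d\hat W_j=dW_j-\eps^{-1}f_j\,dt$ is inserted in $\hat\Gamma$, the terms $f_j^l\dv_j\tilde\sigma_j^l$ cancel. What remains is
\[
 \hat\Gamma=\sN_2(T)+\sum_j\int_0^T\sum_l\tilde\sigma_j^l\cdot\nabla_jf_j^l\,dt+O(N).
\]
On $\Omega_R$ the $j$th integrand equals
\[
 \lambda\tr\big[(\tilde\sigma_j\tilde\sigma_j^\tp)(\bY)D\varphi(t,Y_j)\big]+\lambda\sum_l\varphi(t,Y_j)\cdot\big((D_j\tilde\sigma_j^l)\tilde\sigma_j^l\big)(\bY).
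\]
By \eqref{eq:phi}, \eqref{eq:moll} and $\eta\Lambda^2=1$, this differs from $\lambda\tr[(\sigma_j\sigma_j^\tp)(\bX)D\varphi(t,X_j)]$ by at most $C|\lambda|(1+|\sigma_j(\bX)|^2)$. Note that $(1+|\lambda|)N\le2H$, and that $-\log\psi(\bY(T))\le CN$ on $\Omega_R$. Using \eqref{eq:sigsum} and the definition of $\Theta$, we conclude that on $\Omega_R$
\begin{equation}\label{eq:sum}
 2\lambda a_N\il\sS^N,\varphi\ir\le\Theta-\sN_1(T)+\tfrac12\il\sN_1\ir(T)-\sN_2(T)+CH .
\end{equation}

Call a random variable $\Xi$ \emph{moderate} if $E[1_{\Omega_R}e^{c\Xi}]\le e^{CH}$ with constants of the permitted kind. By H\"older's inequality, a sum of two moderate variables is moderate. If $\sN$ is a continuous local martingale starting at zero and $\il\sN\ir(T)$ is moderate, then $\pm\sN(T)$ is moderate, because
\[
 E\big[1_{\Omega_R}e^{\pm c\sN(T)}\big]\le\Big(Ee^{\pm2c\sN(T)-2c^2\il\sN\ir(T)}\Big)^{1/2}\Big(E\big[1_{\Omega_R}e^{2c^2\il\sN\ir(T)}\big]\Big)^{1/2}.
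\]
On $\Omega_R$ we have $\il\sN_1\ir(T)\le C\lambda^2a_N+K_0^2Q(T)$, by \eqref{eq:sigsum}. Hence \eqref{eq:Q} and \eqref{eq:Theta} show that each term on the right of \eqref{eq:sum} is moderate. So is the left side, for every $\lambda$. Rescaling $\lambda$ proves \eqref{eq:key}.

\emph{Step 4: integration over frequencies.} Integrate \eqref{eq:key} in $\lambda$ against the centered Gaussian law of variance $1/(4Ca_N)$, with $C$ as in \eqref{eq:key}. This gives $E[1_{\Omega_R}\exp(ca_N\il\sS^N,\varphi\ir^2)]\le\Lambda^{CN}$. Since $\log\Lambda\ge1$, Jensen's inequality yields
\[
 E\big[1_{\Omega_R}\exp\big(ca_N\il\sS^N,\varphi\ir^2/\log\Lambda\big)\big]\le e^{CN}.
\]
The quantity $|\hat\sS^N(\xi_0,\xi)|^2$ is a sum of $2d$ squares $\il\sS^N,\varphi\ir^2$. Each $\varphi$ is a coordinate vector times the sine or cosine of $\xi_0t+\xi\cdot x$, and it satisfies \eqref{eq:phi} with $\Lambda=e+|\xi|$. Because $\bs\in\mathcal O$, the numbers
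\[
 \vartheta_n\doteq\int_{|\xi|>n}\varpi(\xi_0,\xi)\log(e+|\xi|)\,d\xi_0\,d\xi
\]
are finite and tend to zero. Apply Jensen's inequality, first to the $2d$ terms and then to the probability density $\vartheta_n^{-1}\varpi\log(e+|\xi|)$ on $\{|\xi|>n\}$. We obtain
\begin{equation}\label{eq:high}
 E\Big[1_{\Omega_R}\exp\Big(\frac{ca_N}{\vartheta_n}\int_{|\xi|>n}|\hat\sS^N|^2\varpi\,d\xi_0\,d\xi\Big)\Big]\le e^{CN}.
\end{equation}
For the low frequencies, \eqref{eq:split} and \eqref{eq:sigsum} give $|\hat\sS^N(\xi_0,\xi)|\le C\eps_N^2n$ on $\Omega_R$ when $|\xi|\le n$.

Thus $\|\sS^N\|_{-\bs}<\infty$ a.s.\ on each $\Omega_R$, and hence a.s. Since $\Hs$ is separable and the pairings $\il\sS^N,\varphi\ir$ are measurable, $\sS^N$ is an $\Hs$-valued random variable. For fixed $n$ and large $N$, the low frequencies contribute at most $\delta^2/2$ to $\|\sS^N\|_{-\bs}^2$ on $\Omega_R$. Markov's inequality, \eqref{eq:high} and $N/a_N\to0$ therefore give
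\[
 \limsup_{N\to\infty}\frac1{a_N}\log P\big(\Omega_R^N\cap\{\|\sS^N\|_{-\bs}>\delta\}\big)\le-\frac{c\delta^2}{2\vartheta_n}.
\]
Letting $n\to\infty$ completes the proof.\qed

\subsection{Proof of Lemma \ref{lem:approx}}\label{sec:approx}
Let $K$ and $r$ be the constants of Definition \ref{def:type} for the compact set $\{V(t):t\in[0,T]\}$. The hypothesis $\kappa(k,\gamma)\ge\beta$ implies that $k\ge2$ and
\begin{equation}\label{eq:exps}
 \frac1{k-1}\le\frac1\beta,\qquad1+\frac1{k-1}\le\frac\gamma\beta .
\end{equation}
We sort the trajectories by the random variable
\[
 A\doteq1+|X(0)|^{1/q}+\sqrt T\,\|u\|_2 .
\]
It satisfies $\EE A^2<\infty$ and $\int_0^T|u|\,dt\le A$. Put $g(t)=1+\EE|u(t)|$, which is integrable.

\emph{Step 1: the feedback.} Let $a\ge1$ be a constant, to be chosen later, and let $n>a$. Put $\eta=n^{-1/\beta}$ and $\Pi(z)=z/\max(|z|,\eta^2/n)$ for $z\in\R^m$. Then $\Pi$ is Lipschitz, and
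\begin{equation}\label{eq:Pi}
 |\Pi(z)|\le1,\qquad z\cdot\Pi(z)\ge|z|-\eta^2/n .
\end{equation}
Define the random feedback
\[
 \Psi(t,y,\nu)=\begin{cases}u(t)&\text{if }A\le a,\\[2pt] K|u(t)|\,\Pi\big(\sigma(y,\nu)^\tp(X(t)-y)\big)&\text{if }a<A\le n,\\[2pt] 0&\text{if }A>n.\end{cases}
\]
For a flow $\nu\in\sC([0,T],\sP_1(\R^d))$ consider the equation
\begin{equation}\label{eq:feedback}
 \dot Y=b(Y,\nu)+\sigma(Y,\nu)\Psi(t,Y,\nu),\qquad Y(0)=X(0).
\end{equation}
Its right side is locally Lipschitz and of linear growth in $Y$, with constants integrable in time. So it has a unique solution, and we set $(\sT\nu)(t)=\Law Y(t)$.

We check that $\sT$ has a fixed point; the constants in this paragraph may depend on $n$. Since $|\Psi|\le K|u|1_{\{A\le n\}}$, Gronwall's inequality gives
\[
 \sup_{s\le t}|Y(s)|\le C\Big(1+|X(0)|+\int_0^t\big(1+|u(s)|1_{\{A\le n\}}\big)|\nu(s)|_1\,ds\Big).
\]
For a suitable $C'$, the map $\sT$ therefore preserves the closed set of flows with $|\nu(t)|_1\le C'\exp(C'\int_0^tg\,ds)$. For such flows, $X$ and $Y$ are bounded by a constant on $\{A\le n\}$. In the relevant range, the right side of \eqref{eq:feedback} is thus Lipschitz in $(Y,\nu)$ with constant $C(1+|u|1_{\{A\le n\}})$. It follows that
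\[
 d_1\big((\sT\nu)(t),(\sT\nu')(t)\big)\le C\int_0^tg(s)\,d_1(\nu(s),\nu'(s))\,ds ,
\]
so a power of $\sT$ is a contraction.

Let $\nu$ be the fixed point, $Y=Y_n$ the corresponding solution, and $w(t)=w_n(t)=\Psi(t,Y(t),\nu(t))$. Then $(Y,w)$ is a tame solution, $|w|\le K|u|$, and
\begin{equation}\label{eq:cost}
 \EE\|w\|_2^2\le\EE\|u\|_2^2+K^2\,\EE\big[\|u\|_2^2\,1_{\{A>a\}}\big].
\end{equation}

\emph{Step 2: pathwise errors.} Put
\[
 e(t)=\max\{\eta,|X(t)-Y(t)|\},\qquad\Delta(t)=\EE\sup_{s\le t}e(s).
\]
The function $\Delta$ is finite and nondecreasing, and $\Delta(t)\ge\max\{\eta,d_1(V(t),\nu(t))\}$. Let $c_0\in(0,r)$ be a constant depending only on $K,L,T,r$, to be chosen below. Fix $t$ and put $A_t=(c_0/\Delta(t))^\beta$, so that $A_t\le n$. We consider three events.

(1) On $\{A\le a\}$ the two controls agree. Gronwall's inequality gives, with $C_a$ independent of $n$ and $t$,
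\begin{equation}\label{eq:good}
 \sup_{s\le t}e(s)\le C_a\Big(\eta+\int_0^t(1+|u(s)|)\Delta(s)\,ds\Big).
\end{equation}

(2) On $\{a<A\le A_t\}$ we have $\Delta(t)\le c_0A^{-1/\beta}<r$. By \eqref{eq:exps} and $A\ge1$,
\begin{equation}\label{eq:small}
 \Delta(t)\,A^{1/(k-1)}\le c_0,\qquad\Delta(t)^\gamma A^{1+1/(k-1)}\le c_0 .
\end{equation}
Let $t_0$ be the first time $s\le t$ at which $e(s)A^{1/(k-1)}\ge r$, with $t_0=t$ if there is none. By \eqref{eq:small}, this level is not reached at time zero. On $[0,t_0]$ we have $e\le r$ and $e^k\le e/A$. At almost every time in this interval at which $e>\eta$, \eqref{eq:Pi} and \eqref{eq:type} give
\begin{align*}
 e\,\dot e&\le Le(e+\Delta)+|u|\Big(\big|\sigma(X,V)^\tp(X-Y)\big|-K\big|\sigma(Y,\nu)^\tp(X-Y)\big|+K\eta^2/n\Big)\\
 &\le Le(e+\Delta)+K|u|\big(e^{k+1}+e\Delta^\gamma+\eta^2/n\big).
\end{align*}
Also $\dot e=0$ almost everywhere on $\{e=\eta\}$. Hence, almost everywhere on $[0,t_0]$,
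\[
 \dot e\le\big(L+K|u|/A\big)e+L\Delta+K|u|\big(\Delta^\gamma+\eta/n\big).
\]
Since $\int_0^T|u|\,ds\le A\le n$, Gronwall's inequality gives, with $C_1=C_1(K,L,T)\ge1$,
\begin{equation}\label{eq:middle}
 \sup_{s\le t_0}e(s)\le C_1\Big(\eta+\int_0^{t}\big(\Delta(s)+|u(s)|\Delta(s)^\gamma\big)\,ds\Big).
\end{equation}
By \eqref{eq:small}, it follows that $e(t_0)A^{1/(k-1)}\le C_1(2+T)c_0$. Choose $c_0$ so that this is less than $r$. Then the level $r$ is never reached, and $t_0=t$. Since $\Delta^\gamma\le\Delta$ on $[0,t]$, the bound \eqref{eq:middle} shows that \eqref{eq:good} also holds on this event, once we take $C_a\ge C_1$.

(3) On $\{A>\max(a,A_t)\}$ we use Lemma \ref{lem:apriori} for both $X$ and $Y$. Since $|w|\le K|u|$, there is a constant $C_2$, independent of $a$ and $n$, such that
\[
 \sup_{s\le T}e(s)\le C_2A^q=C_2A^2A^{-1/\beta}\le\frac{C_2}{c_0}A^2\Delta(t).
\]

\emph{Step 3: closing the estimate.} Choose $a$ so large that $C_2\,\EE[A^21_{\{A>a\}}]\le c_0/2$ and the last term of \eqref{eq:cost} is at most $\theta$. Taking expectations over the three events gives
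\[
 \Delta(t)\le C_a\Big(\eta+\int_0^tg(s)\Delta(s)\,ds\Big)+\frac12\Delta(t),\qquad0\le t\le T .
\]
By Gronwall's inequality, $\EE\|Y_n-X\|_\infty\le\Delta(T)\le Cn^{-1/\beta}$ with $C$ independent of $n$. Together with \eqref{eq:cost}, this proves the lemma.\qed

\appendix
\section{Optimality of the Sobolev Exponents}

We prove Proposition \ref{prop:sharp}(ii). Fix $N$, and note that $X_j^N=\eps_NW_j$. Choose $g\in\sC_c^\infty(\R\times\R^d,\R)$ equal to $1$ near $[0,T]\times\{|x|\le1\}$. Let $\mathcal Z$ be the set of $n=(n_0,\mathbf n)\in\Z\times\Z^d$, where $\mathbf n=(n_1,\dots,n_d)$, such that $n_1\ge|\mathbf n|/2>0$. For $n\in\mathcal Z$ define the complex test field
\[
 \varphi_n=n_1^{-1}\,(-\partial_{x_2},\partial_{x_1},0,\dots,0)\big(g\,e^{i(n_0t+\mathbf n\cdot x)}\big).
\]
These fields are uniformly bounded, and $|\varphi_n|\ge1$ on $[0,T]\times\{|x|\le1\}$. They are divergence free, so $J^N(\varphi_n)$ is an It\^o integral. Hence $E|J^N(\varphi_n)|^2\ge c$ and $E|J^N(\varphi_n)|^4\le C$, uniformly in $n$. The Paley--Zygmund inequality gives $c_1>0$ such that
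\begin{equation}\label{eq:PZ}
 P\big(|J^N(\varphi_n)|^2\ge c_1\big)\ge2c_1,\qquad n\in\mathcal Z .
\end{equation}

Now let $F\in\Hs$ and $h\in\sC_c^\infty(\R\times\R^d,\R)$. The transform $\widehat{hF}$ is a multiple of $\hat h*\hat F$, so
\[
 |\widehat{hF}(n)|^2\le C\int_{\R^{1+d}}|\hat h(n-\zeta)|\,|\hat F(\zeta)|^2\,d\zeta .
\]
Since $\hat h$ decays rapidly and $\varpi(n)\le C(1+|n-\zeta|^2)^{s_1+s_2}\varpi(\zeta)$, it follows that
\[
 \sum_{n\in\Z^{1+d}}\varpi(n)|\widehat{hF}(n)|^2\le C\|F\|_{-\bs}^2 .
\]
The pairing $\il F,\varphi_n\ir$ is a linear combination, with bounded coefficients, of components of $\widehat{hF}(-n)$ for $h=g,\partial_{x_1}g,\partial_{x_2}g$. Therefore, if $J^N$ had a pathwise realization in $\Hs$, the sum
\[
 \Sigma\doteq\sum_{n\in\mathcal Z}\varpi(n)|J^N(\varphi_n)|^2
\]
would be a.s.\ finite. Choose $\ell$ with $P(\Sigma>\ell)\le c_1$. By \eqref{eq:PZ},
\[
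 \ell\ge E\big[\Sigma\,1_{\{\Sigma\le\ell\}}\big]\ge c_1^2\sum_{n\in\mathcal Z}\varpi(n).
\]
The last sum diverges if $s_1\le\frac12$ or $s_2\le\frac d2$, which is a contradiction.\qed

\end{document}
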